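\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remarks}[thm]{Remarks}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\idim}{\operatorname{inj.dim}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gm}{\mathbf G_m}

\title{Fields of Constants for the Galois Theory of Parameterized
Linear Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

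\begin{document}
\maketitle

\begin{abstract}
We determine the fields of constants over which the fundamental theorem of
parameterized Picard-Vessiot theory holds, for any number of parameters.
Parameterized Picard-Vessiot extensions exist for all equations with field of
constants $C$ if and only if $C$ has dimension at most one as a field and
injective dimension at most one over its ring of linear differential
operators. For one parameter this allows $C=\CC(t)$. For two parameters an
algebraically closed $C$ is not enough. The entire theorem, including
uniqueness and the Galois correspondence, holds if and only if $C$ is
algebraically closed and satisfies a Nullstellensatz for linear differential
equations.
\end{abstract}

\tableofcontents

\section{Introduction}

We will be concerned with the solution fields of equations
\[
\frac{\p Y}{\p x}=A(x,t_1,\ldots,t_m)\,Y
\]
that depend on parameters $t_1,\ldots,t_m$. Cassidy and Singer \cite{CS}
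attached to such an equation a parameterized Picard-Vessiot (PPV) extension
and a Galois correspondence, assuming that the field $C$ of functions of the
parameters is differentially closed. Some assumption on $C$ is needed. For
instance, we shall see that the equation
\[
\frac{\p y}{\p x}=\frac{\log (t_2(1-x))}{x}
\]
has no PPV-extension over $C(x,\log(t_1x),\log(t_2(1-x)))$ when $C$ is the
algebraic closure of $\CC(t_1,t_2)$. Our purpose is to find the exact
assumption.

Several authors have weakened the hypothesis of \cite{CS}. Wibmer \cite{W}
proved existence for one parameter and algebraically closed $C$. Le\'on
S\'anchez and Nagloo \cite{LN} extended this to fields $C$ that are
differentially closed for all but one of the parametric derivations. Minchenko
and Ovchinnikov \cite{MO} found the condition that governs uniqueness. We give
a necessary and sufficient condition on $C$ for existence, which contains the
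first two results for differential equations, and a necessary and sufficient
condition for the Galois correspondence. Related work is discussed further in
the Final Comments.

Section~\ref{review} fixes notation and recalls the theorem of Cassidy and
Singer. Section~\ref{existence} treats the example above, states the existence
theorems and gives applications. Section~\ref{corr} concerns the Galois
correspondence. Section~\ref{final} contains comparisons and questions. The
theorems are proved in the Appendix.

\section{Review of Parameterized Picard-Vessiot Theory}\label{review}

All fields have characteristic zero. We fix a finite set
$\Delta=\Lambda\sqcup\Pi$ of commuting derivations, with $\p_0\in\Lambda$ and
$\Pi=\{\p_1,\ldots,\p_m\}$. The main case is $\Lambda=\{\p_0\}$. The word
\emph{constants} will always refer to $\Lambda$. The constants of a
$\Delta$-field $k$ form a $\Pi$-field $C$, which is algebraically closed in
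$k$. A \emph{system over $k$} is a set of equations
\begin{equation}\label{sys}
\delta Y=A_\delta Y\qquad(\delta\in\Lambda)
\end{equation}
with $A_\delta\in\gl_n(k)$ and
$\delta A_\varepsilon-\varepsilon A_\delta=[A_\delta,A_\varepsilon]$ for all
$\delta,\varepsilon\in\Lambda$. An invertible matrix solution is a
\emph{fundamental matrix}.

A \emph{PV-extension} for (\ref{sys}) is a $\Lambda$-field $k(Z)$ with
constants $C$, where $Z$ is a fundamental matrix. No action of $\Pi$ on it is
given. A \emph{PPV-extension} is a $\Delta$-field $K=k\langle Z\rangle$ with
constants $C$, generated over $k$ by the entries of a fundamental matrix and
all their derivatives. We write $\Gal_\Delta(K/k)$ for its group of
$k$-automorphisms commuting with $\Delta$. A PPV-extension $k\langle Z\rangle$
contains the PV-extension $k(Z)$.

\begin{thm}[{\cite[Theorems 3.5 and 9.5]{CS}}]\label{CSthm}
Assume that $C$ is a differentially closed $\Pi$-field.
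\begin{enumerate}
\item Each system over $k$ has a PPV-extension $K$, and any two are
$\Delta$-isomorphic over $k$.
\item $\Gal_\Delta(K/k)=G(C)$ for a linear differential algebraic group $G$
defined over $C$.
\item The maps $F\mapsto\Gal_\Delta(K/F)$ and $H\mapsto K^H$ are inverse
bijections between intermediate $\Delta$-fields and Kolchin-closed subgroups
of $G(C)$.
\item Normality of $H$, stability of $K^H$ under $G(C)$, and $K^H$ being a
PPV-extension of $k$ are equivalent. When they hold, restriction identifies
$G(C)/H$ with $\Gal_\Delta(K^H/k)$.
\end{enumerate}
\end{thm}

\section{Existence of PPV-Extensions}\label{existence}

We start with the example from the Introduction.

\begin{example}\label{dilog}
Let $C$ be the algebraic closure of $\CC(t_1,t_2)$, with $\p_i=\p/\p t_i$ and
$\Lambda=\{\p_0\}$. Let $k=C(x,u,w)$ be a rational function field, with
$\p_0C=0$ and
\[
\begin{array}{c|ccc}
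 & x&u&w\\ \hline
\p_0&1&1/x&1/(x-1)\\
\p_1&0&1/t_1&0\\
\p_2&0&0&1/t_2
\end{array}
\]
Thus $u$ and $w$ behave like $\log(t_1x)$ and $\log(t_2(1-x))$. The three
derivations commute. No nontrivial $C$-linear combination of $1/x$ and
$1/(x-1)$ has a primitive in $C(x)$, so the Kolchin-Ostrowski Theorem shows
that $k$ has constants $C$.

Suppose that $\p_0y=w/x$ has a solution in a $\Delta$-extension with constants
$C$. Applying $\p_1$ and $\p_2$ to the equation, we find $c_1,c_2\in C$ with
\[
\p_1y=c_1,\qquad \p_2y=\frac{u}{t_2}+c_2 .
\]
Since $\p_1\p_2y=\p_2\p_1y$, we get
\[
\frac1{t_1t_2}=\p_2c_1-\p_1c_2 .
\]
After taking a normalized trace we may assume that
$c_1,c_2\in\CC(t_1,t_2)\subset\CC((t_1))((t_2))$. The coefficient of
$t_1^{-1}t_2^{-1}$ is then $1$ on the left and $0$ on the right. Hence the
system with matrix
$\left(\begin{smallmatrix}0&w/x\\0&0\end{smallmatrix}\right)$ has no
PPV-extension. The same argument applies for any $m\ge2$ to the algebraic
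closure of $\CC(t_1,\ldots,t_m)$, or of the field of germs of meromorphic
functions at $0\in\CC^m$.
\end{example}

The obstruction here is a closed $2$-form over $C$ that is not exact. To state
the general result we must allow $2$-forms with coefficients. Let
$D=C[\p_1,\ldots,\p_m]$ be the ring of linear differential operators, in which
$\p_ic=c\p_i+\p_i(c)$. The $\p_i$ are formal symbols in $D$, so they need not
act independently on $C$. Modules are left modules.

\begin{defin}
Let $C$ be a $\Pi$-field.
\begin{enumerate}
\item We write $\dim C\le1$ if every finite extension of $C$ has trivial
Brauer group \cite[II.3.1]{Serre}.
\item We write $\idim C\le1$ if $\Ext^2_D(M,C)=0$ for every $D$-module $M$.
\end{enumerate}
\end{defin}

The second condition is exactly what is needed to pass from PV-extensions to
PPV-extensions.

\begin{thm}\label{lift}
For a $\Pi$-field $C$ the following are equivalent.
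\begin{enumerate}
\item $\idim C\le1$.
\item For every $\Delta$-field $k$ with constants $C$ and every system over
$k$, each PV-extension $K_0$ is a $\Lambda$-subfield of a PPV-extension $K$ for
the same system.
\item For every $\Delta$-field $k$ with constants $C$ and all $a_\delta\in k$
with $\delta a_\varepsilon=\varepsilon a_\delta$, the equations
$\delta y=a_\delta$ $(\delta\in\Lambda)$ have a solution in a
$\Delta$-extension of $k$ with constants $C$.
\end{enumerate}
In this case the field $K$ in 2.\ may be taken purely transcendental over
$K_0$.
\end{thm}

Adding the first condition gives the existence theorem.

\begin{thm}\label{main}
Let $C$ be a $\Pi$-field. Every system over every $\Delta$-field with constants
$C$ has a PPV-extension if and only if
\[
\dim C\le1\qquad\text{and}\qquad\idim C\le1 .
\]
\end{thm}

Both theorems are proved in Appendices \ref{modules}--\ref{counter}. The proof
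also shows that semisimple groups cause no obstruction.

\begin{prop}\label{semisimple}
Let $C$ be arbitrary and let $K_0$ be a PV-extension of $k$. If the Lie algebra
of $k$-derivations of $K_0$ commuting with $\Lambda$ is semisimple, then $K_0$
is contained in a PPV-extension for the same system.
\end{prop}

We now give some applications. The condition $\idim C\le1$ is automatic for
$m\le1$, by Lemma~\ref{koszul} below.

\begin{cor}\label{one}
Let $m=1$.
\begin{enumerate}
\item Over any field of constants, a system has a PPV-extension if and only if
it has a PV-extension.
\item PPV-extensions exist for all systems over all $k$ with constants $C$ if
and only if $\dim C\le1$. In particular they exist when $C$ is $\CC((t))$, or
$\CC(t)$, or a finite extension of either.
\item If $\Lambda=\{\p_0\}$, $k$ is formally real and $C$ is real closed, then
every system over $k$ has a formally real PPV-extension.
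\end{enumerate}
\end{cor}

\begin{proof}
The first two statements follow from Theorems~\ref{lift} and \ref{main}; for
the examples see \cite[II.3.3]{Serre}. Under the hypotheses of 3.\ there is a
formally real PV-extension \cite{CHP}, and a purely transcendental extension of
a formally real field is formally real.
\end{proof}

\begin{cor}\label{allbutone}
Let $\Pi'=\Pi\setminus\{\p_m\}$. Suppose that every finite system of linear,
possibly inhomogeneous, $\Pi'$-equations over $C$ that is solvable in a
$\Pi'$-field extension is solvable in $C$. Then $\idim C\le1$. If also
$\dim C\le1$, then PPV-extensions exist for all systems over all $k$ with
constants $C$.
\end{cor}

\begin{proof}
We use the complex of Lemma~\ref{koszul}, with $V=\Hom_C(M,C)$. By
Lemma~\ref{baer}, $C$ is injective over $C[\Pi']$. The complex formed with
$\Pi'$ is therefore exact in degrees $1$ and $2$. Let $(c_{ij})$ be a
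$2$-cocycle for $\Pi$. Subtracting a coboundary, we may assume $c_{ij}=0$ for
$i,j<m$. Then $\p_ic_{jm}=\p_jc_{im}$ for $i,j<m$, so $c_{im}=\p_ib$ for some
$b\in V$. Thus $(c_{ij})$ is the coboundary of $(0,\ldots,0,b)$.
\end{proof}

\section{The Galois Correspondence}\label{corr}

A PPV-extension may have too few automorphisms to give a Galois correspondence
\cite[Example 3.1]{CS}. What is needed turns out to be the definition of a
differentially closed field, restricted to homogeneous linear polynomials.

\begin{defin}
A $\Pi$-field $C$ satisfies the \emph{linear Nullstellensatz} if the following
holds. Whenever $L_1,\ldots,L_r,L$ are homogeneous linear differential
polynomials over $C$ in $y=(y_1,\ldots,y_n)$ and
\begin{equation}\label{null}
L_1(y)=\cdots=L_r(y)=0,\qquad L(y)\ne0
\end{equation}
is solvable in a $\Pi$-field extension of $C$, it is solvable in $C$.
\end{defin}

\begin{thm}\label{full}
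For a $\Pi$-field $C$ the following are equivalent.
\begin{enumerate}
\item $C$ is algebraically closed and satisfies the linear Nullstellensatz.
\item All four conclusions of Theorem~\ref{CSthm} hold for every
$\Delta$-field $k$ with constants $C$.
\item For every such $k$ and every PPV-extension $K$ of $k$, the fixed field of
$\Gal_\Delta(K/k)$ is $k$.
\end{enumerate}
\end{thm}

Thus the theorem of Cassidy and Singer never requires solutions of nonlinear
differential equations in $C$. The proof is in Appendix~\ref{density}. Its
uniqueness part rests on \cite{MO}.

\section{Final Comments}\label{final}

\noindent\textbf{Other Existence Results.}
Gillet, Gorchinskiy and Ovchinnikov \cite{GGO} prove existence when $C$ is
relatively differentially closed in $k$, possibly after a change of the
parametric derivations; see also \cite{LN}. That is a condition on the pair
$(k,C)$, and it applies to some pairs in which $C$ fails the conditions of
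Theorem~\ref{main}. Formally real PPV-extensions were obtained in \cite{LP}
when $C$ is a closed ordered differential field. Corollary~\ref{one} needs only
that $C$ be real closed.

Le\'on S\'anchez and Nagloo use Kolchin's result that one additional commuting
derivation always extends to a differentially closed extension. They leave open
the case of several additional derivations \cite[\S3]{LN}.
Example~\ref{dilog} shows that it fails for two. Indeed, the $\p_0$-differential
closure of $k$ has constants $C$ and contains a solution of $\p_0y=w/x$.

\medskip
\noindent\textbf{Sources of the Methods.}
Building a PPV-extension from the PV-extensions of successive prolongations is
the approach of Wibmer \cite{W}, who points to integrability conditions as the
difficulty when $m>1$. Gorchinskiy and Ovchinnikov \cite{GO} remove the
curvature of a connection by solving linear equations along a filtration, in
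their study of isomonodromy. They also give a counterexample to a different
statement by means of iterated integrals. Appendix~\ref{commute} combines these
two ideas with the theorems of Levi and Whitehead. Lemma~\ref{flat} is akin to
the reduction of torsors to finite groups in \cite{CGR}.
Proposition~\ref{pv} is a direct application of a theorem of Springer, and we
claim no originality for it. The construction in Proposition~\ref{brauer} is in
the spirit of Seidenberg's example over $\mathbb R$ \cite{Sei}. For $m=1$, the
triviality of torsors and the density of rational points used in
Appendix~\ref{density} are due to Pillay \cite{P} and to Meretzky and Pillay
\cite{MP}.

\medskip
\noindent\textbf{Future Directions.}
The following questions are not answered here.
\begin{enumerate}
\item For $m\ge2$, is the condition of \cite{MO} for uniqueness strictly weaker
than condition 1.\ of Theorem~\ref{full}?
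\item Can one decide whether a given system over a given finitely generated
field has a PPV-extension?
\item What is the analogue of Theorem~\ref{main} for difference equations with
differential parameters?
\end{enumerate}

\section{Appendix}

The first section collects facts about $D$-modules, and the second constructs
PV-extensions. The next two prove that 1.\ implies 2.\ in Theorem~\ref{lift}.
The fifth proves the converse statements and completes Theorems~\ref{lift} and
\ref{main}. The last proves Theorem~\ref{full}.

\subsection{$D$-modules}\label{modules}

Let $M$ be a $D$-module. Then $V=\Hom_C(M,C)$ is a $D$-module under
$(\p_iv)(f)=\p_i(v(f))-v(\p_if)$. Consider the de Rham complex
$V\otimes_{\mathbb Q}\bigwedge^\bullet\mathbb Q^m$. Its $2$-cocycles are the
alternating families $(c_{ij})$ in $V$ with
$\p_ic_{jh}+\p_jc_{hi}+\p_hc_{ij}=0$. Its $2$-coboundaries are the families
$(\p_ib_j-\p_jb_i)$.

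\begin{lem}\label{koszul}
The cohomology of this complex is $\Ext^\bullet_D(M,C)$.
\end{lem}

\begin{proof}
The free module $D\otimes_CM$ has commuting endomorphisms
$\tau_i(L\otimes f)=L\p_i\otimes f-L\otimes\p_if$. Their Koszul complex is a
free resolution of $M$. To see this, filter by the order of operators: the
graded complex is the Koszul complex of the variables of a polynomial ring,
tensored with $M$. Applying $\Hom_D(-,C)$ gives the stated complex.
\end{proof}

Let $N$ be a $D$-module containing $C$ as a submodule, and let $1_N$ be the
image of $1$. We write $C(N)$ for the quotient field of the polynomial ring
$\mathrm{Sym}_C(N)/(1_N-1)$. It is a $\Pi$-field containing $N$. A $D$-linear
endomorphism of $N$ that kills $C$ extends to a $C$-derivation of $C(N)$
commuting with $\Pi$.

\begin{lem}\label{baer}
If every finite system of linear, possibly inhomogeneous, equations over $C$
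that is solvable in a $\Pi$-field extension is solvable in $C$, then $C$ is an
injective $D$-module.
\end{lem}

\begin{proof}
Let $I$ be a left ideal and $\phi:I\to C$ a $D$-linear map. As $D$ is
Noetherian, $I$ has finitely many generators $L_j$. The module
$N=(C\oplus D)/\{(\phi(L),-L):L\in I\}$ contains $C$ and a solution of the
equations $L_jy=\phi(L_j)$. These are therefore solvable in $C(N)$, and hence
in $C$. So $\phi$ extends to $D$, and Baer's criterion applies.
\end{proof}

\subsection{PV-extensions}

\begin{lem}\label{primitive}
Let $F$ be a $\Lambda$-field with constants $C$, and let $a_\delta\in F$ satisfy
$\delta a_\varepsilon=\varepsilon a_\delta$. The equations $\delta y=a_\delta$
have a solution in $F$ or in a $\Lambda$-field $F(y)$ with $y$ transcendental
and with constants $C$.
\end{lem}

\begin{proof}
Suppose there is no solution in $F$. Adjoin a transcendental $y$ with
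$\delta y=a_\delta$. Let $f/g$ be a constant, written in lowest terms with $g$
monic. Then $g$ divides $\delta g$, which has smaller degree, so
$\delta g=\delta f=0$ for all $\delta$. If a polynomial
$cy^s+c'y^{s-1}+\cdots$ of degree $s\ge1$ is constant, then $c\in C$ and
$-c'/(sc)$ is a solution in $F$. Hence $f,g\in C$.
\end{proof}

We use Springer's theorem \cite[III.2.4, Theorem 3]{Serre}: \emph{over a
perfect field of dimension at most one, every homogeneous space of an algebraic
group receives an equivariant map from a principal homogeneous space.} By
Hilbert's Theorem 90, a homogeneous space of $\GL_n$ over such a field has a
rational point.

\begin{prop}\label{pv}
If $\dim C\le1$, every system over $k$ has a PV-extension.
\end{prop}

\begin{proof}
Let $\Gamma=\Gal(\bar C/C)$. Let $U=k[X,1/\det X]$, with $\delta X=A_\delta X$,
and put $\bar U=U\otimes_C\bar C$. The field $k\otimes_C\bar C$ has constants
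$\bar C$, so the usual Picard-Vessiot theory applies to it
\cite[\S9, with $\Pi=\emptyset$]{CS}. It says the following about the set
$\mathcal X$ of maximal $\Lambda$-ideals of $\bar U$. Each $q\in\mathcal X$ is
prime, and the quotient field of $\bar U/q$ has constants $\bar C$. The group
$\GL_n(\bar C)$, acting by $X\mapsto Xg$, is transitive on $\mathcal X$. The
stabilizer $G$ of a chosen $q$ is Zariski closed. Thus $\mathcal X=\GL_n/G$ is
a quasi-projective variety over $\bar C$.

The group $\Gamma$ acts on $\mathcal X$. If $\sigma(q)=g_\sigma q$, then
$\sigma$ acts by $gG\mapsto\sigma(g)g_\sigma G$, which is a semilinear
automorphism of the variety. Since $q$ is finitely generated, we may take
$g_\sigma=1$ on an open subgroup of $\Gamma$. By Galois descent, $\mathcal X$ is
a homogeneous space of $\GL_n$ defined over $C$. It therefore has a rational
point, that is, a $\Gamma$-stable ideal $q'$. The quotient field of
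$U/(q'\cap U)$ is generated by a fundamental matrix. Its constants lie in
$\bar C$ and are fixed by $\Gamma$, so they lie in $C$.
\end{proof}

\subsection{Prolongations}\label{prolong}

In this section $C$ is arbitrary, and $K_0=k(Z_0)$ is a PV-extension for
(\ref{sys}). We construct $\Lambda$-fields $K_0\subset K_1\subset\cdots$ such
that each $K_d=k(Z_d)$ is a PV-extension for a system
$\delta Y=A^{(d)}_\delta Y$ over $k$, with $A^{(0)}_\delta=A_\delta$.

Suppose $K_d$ is given, and write $Z$, $A_\delta$ for $Z_d$, $A_\delta^{(d)}$.
Put $B_{\delta,i}=Z^{-1}(\p_iA_\delta)Z$. We have
\[
\varepsilon B_{\delta,i}
=Z^{-1}\bigl(\varepsilon\p_iA_\delta+[\p_iA_\delta,A_\varepsilon]\bigr)Z .
\]
Applying $\p_i$ to the integrability conditions now gives
$\varepsilon B_{\delta,i}=\delta B_{\varepsilon,i}$. By Lemma~\ref{primitive},
used entry by entry, there is a purely transcendental extension $K_{d+1}$ of
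$K_d$ with constants $C$, generated by the entries of matrices $V_{d,i}$ with
$\delta V_{d,i}=B_{\delta,i}$. Set
\[
Z_{d+1}=\begin{pmatrix}Z&&&\\ZV_{d,1}&Z&&\\ \vdots&&\ddots&\\
ZV_{d,m}&&&Z\end{pmatrix},\qquad
A^{(d+1)}_\delta=\begin{pmatrix}A_\delta&&&\\ \p_1A_\delta&A_\delta&&\\
\vdots&&\ddots&\\ \p_mA_\delta&&&A_\delta\end{pmatrix}.
\]
Then $\delta Z_{d+1}=A^{(d+1)}_\delta Z_{d+1}$ and $K_{d+1}=k(Z_{d+1})$.

The union $K=\bigcup K_d$ is a $\Lambda$-field with constants $C$, purely
transcendental over $K_0$. We want to extend $\Pi$ to $K$. Let $E_d$ be the
$C$-space of pairs $(e,v)$, where $v\in C^m$ and $e:K_d\to K$ is a derivation
that commutes with $\Lambda$ and equals $\sum v_i\p_i$ on $k$.

\begin{lem}\label{extend}
The spaces $E_d$ are finite dimensional, and the maps $E_{d+1}\to E_d$ and
$E_0\to C^m$ are surjective. For $(e,v)\in E_d$ there is a constant matrix $c$
with
\begin{equation}\label{formula}
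e(Z_d)=Z_d\Bigl(c+\sum_iv_iV_{d,i}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $T_d$ be the $K$-space of pairs $(e,v)$ with $v\in K^m$ and $e:K_d\to K$
any derivation equal to $\sum v_i\p_i$ on $k$. Let $\delta\in\Lambda$ act on
$T_d$ by $\delta(e,v)=(\delta e-e\delta,\delta v)$. The elements killed by
$\Lambda$ form $E_d$. With $Z=Z_d$, define
\[
\iota(e,v)=\Bigl(Z^{-1}e(Z)-\sum_iv_iV_{d,i},\ v\Bigr).
\]
This is an injective $K$-linear map of $T_d$ into some $K^N$. Since
\[
Z^{-1}(\delta e-e\delta)(Z)=\delta\bigl(Z^{-1}e(Z)\bigr)-\sum_iv_i\,\delta V_{d,i},
\]
the map $\iota$ commutes with $\Lambda$, which acts on $K^N$ coordinatewise.
This gives (\ref{formula}).

A $\Lambda$-stable subspace of $K^N$ is spanned by vectors in $C^N$, because
its reduced echelon basis is killed by $\Lambda$. Hence $T_d=K\otimes_CE_d$.
In characteristic zero derivations extend to field extensions, so
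$T_{d+1}\to T_d$ and $T_0\to K^m$ are surjective. These maps are obtained from
$E_{d+1}\to E_d$ and $E_0\to C^m$ by extending scalars, so the latter are
surjective as well.
\end{proof}

Let $\mathcal E_i$ be the set of derivations of $K$ that commute with $\Lambda$
and extend $\p_i$. By the lemma it is nonempty. For any choice of
$x_i\in\mathcal E_i$, formula (\ref{formula}) gives
\begin{equation}\label{generate}
x_i(K_d)\subset K_{d+1},\qquad K_{d+1}=K_d(x_1Z_d,\ldots,x_mZ_d).
\end{equation}
If the $x_i$ commute with one another, they make $K$ a $\Delta$-field equal to
$k\langle Z_0\rangle$, and so a PPV-extension. \emph{It therefore suffices to
find commuting elements $x_i\in\mathcal E_i$.}

Let $\fg_d$ be the kernel of $E_d\to C^m$. By (\ref{formula}) its elements
preserve $K_d$, so it is a finite dimensional Lie algebra over $C$. The maps
$\fg_{d+1}\to\fg_d$ are surjective. Their kernels are abelian, since an element
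of the kernel kills $K_d$ and sends each $V_{d,i}$ to a constant matrix.

The limit $\fg=\varprojlim\fg_d$ is the Lie algebra of $k$-derivations of $K$
commuting with $\Lambda$. We give it the topology in which the ideals
$\fg^{(d)}=\{z\in\fg:z(K_d)=0\}$ are a basis of neighborhoods of $0$. Each
$\mathcal E_i$ is a coset of $\fg$, and
$[\mathcal E_i,\mathcal E_j]\subset\fg$. For $x\in\mathcal E_i$, $z\in\fg$ and
$c\in C$ we have
\begin{equation}\label{ad}
[x,z]\in\fg,\qquad [x,cz]=\p_i(c)z+c[x,z],\qquad
[x,\fg^{(d+1)}]\subset\fg^{(d)} ,
\end{equation}
the last by (\ref{generate}). In particular $[x,-]$ is continuous on $\fg$.

\subsection{Commuting Derivations}\label{commute}

We first move the commutators into a pro-solvable subalgebra of $\fg$. This
needs no hypothesis on $C$.

\begin{lem}\label{flat}
Let $\fs$ be a semisimple Lie algebra over a $\Pi$-field $C$. There are
commuting additive maps $\nabla_1,\ldots,\nabla_m:\fs\to\fs$ with
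\[
\nabla_i(cu)=\p_i(c)u+c\nabla_iu,\qquad
\nabla_i[u,w]=[\nabla_iu,w]+[u,\nabla_iw].
\]
\end{lem}

\begin{proof}
Choose a Cartan subalgebra of $\fs$ and a finite Galois extension $C'/C$ that
splits it. The $\p_i$ extend uniquely to $C'$ and commute with $\Gal(C'/C)$.
Let $\mathcal A$ be the set of tuples $(\nabla_i)$ on $\fs\otimes_CC'$ that have
the required properties over $C'$, kill all coroots and preserve each root
space.

A Chevalley basis has integer structure constants, so differentiating
coordinates in such a basis gives an element of $\mathcal A$. For any element
of $\mathcal A$, write $\nabla_ie_\alpha=c_{i,\alpha}e_\alpha$ on the root
vectors of this basis. The commutation condition reads
$\p_ic_{j,\alpha}=\p_jc_{i,\alpha}$, which is linear. The other conditions are
visibly affine. Hence $\mathcal A$ is closed under rational affine
combinations. The Galois group permutes the coroots and the root spaces, so it
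acts on $\mathcal A$. The average of an orbit is invariant and therefore
preserves $\fs$.
\end{proof}

Choose a Levi subalgebra $\fs_0$ of $\fg_0$. By Levi's theorem, the preimage of
$\fs_d$ in $\fg_{d+1}$ contains a subalgebra $\fs_{d+1}$ mapping isomorphically
onto $\fs_d$. Each $\fs_d$ is a Levi subalgebra of $\fg_d$, and
$\fs=\varprojlim\fs_d$ is a finite dimensional semisimple subalgebra of $\fg$.

Let $\fz$ be the centralizer of $\fs$ in $\fg$. It is a closed subalgebra. Its
image in $\fg_d$ centralizes $\fs_d$, so it maps to zero in the semisimple
quotient of $\fg_d$. \emph{The image of $\fz$ in each $\fg_d$ is therefore
solvable.}

\begin{lem}\label{levi}
There are $y_i\in\mathcal E_i$ with $[y_i,\fz]\subset\fz$ and
$[y_i,y_j]\in\fz$.
\end{lem}

\begin{proof}
Take $\nabla_i$ as in Lemma~\ref{flat} and any $x\in\mathcal E_i$. The map
$\phi:\fs\to\fg$ given by $\phi(u)=[x,u]-\nabla_iu$ is $C$-linear by
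(\ref{ad}), and it satisfies
\[
\phi([u,w])=[u,\phi(w)]-[w,\phi(u)].
\]
By Whitehead's first lemma \cite[Ch.~III]{J}, for each $d$ there is
$z\in\fg_d$ with $\phi(u)=[u,z]$ in $\fg_d$ for all $u\in\fs$. These elements
form a nonempty finite dimensional affine space. An inverse sequence of such
spaces has nonempty limit, since the images stabilize. So there is $z\in\fg$
with $\phi(u)=[u,z]$ for all $u\in\fs$.

Put $y_i=x+z$. Then $[y_i,u]=\nabla_iu$ for $u\in\fs$. For $z'\in\fz$ the
Jacobi identity gives
\[
[[y_i,z'],u]=[y_i,[z',u]]-[z',\nabla_iu]=0,\qquad
[[y_i,y_j],u]=[\nabla_i,\nabla_j]u=0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{semisimple}]
If $\fg_0$ is semisimple, then $\fz$ kills $K_0$. Suppose that $\fz$ kills
$K_d$. For $z\in\fz$ and $f\in K_d$ we have $z(y_if)=y_i(zf)-[y_i,z]f=0$. By
(\ref{generate}), $\fz$ kills $K_{d+1}$. Hence $\fz=0$ and the $y_i$ commute.
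\end{proof}

\begin{proof}[Proof that 1.\ implies 2.\ in Theorem~\ref{lift}]
Let $\fz_0=\fz$, and let $\fz_{l+1}$ be the closure of $[\fz_l,\fz_l]$. The
image of $\fz_l$ in $\fg_d$ is the $l$-th derived algebra of the image of
$\fz$. So for each $d$ we have $\fz_l\subset\fg^{(d)}$ when $l$ is large. By the
Jacobi identity and continuity, every $x\in y_i+\fz$ satisfies
$[x,\fz_l]\subset\fz_l$ for all $l$.

We construct $x_i^{(l)}\in y_i+\fz$ such that
\[
[x_i^{(l)},x_j^{(l)}]\in\fz_l,\qquad x_i^{(l+1)}-x_i^{(l)}\in\fz_l ,
\]
starting with $x_i^{(0)}=y_i$. Suppose $x_i=x_i^{(l)}$ is given. Put
$c_{ij}=[x_i,x_j]$ and $V=\fz_l/\fz_{l+1}$. The operators $[x_i,-]$ commute on
$V$, because $[c_{ij},\fz_l]\subset\fz_{l+1}$. By (\ref{ad}) they make $V$ a
$D$-module.

Both $\fz_l$ and $\fz_{l+1}$ are closed. Hence $V$ is the inverse limit of the
finite dimensional spaces $V_d$ obtained by dividing their images in $\fg_d$.
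Let $M=\varinjlim V_d^*$ be the space of continuous linear forms on $V$, so that
$V=\Hom_C(M,C)$. For $f\in M$ put
\[
(\p_if)(v)=\p_i(f(v))-f([x_i,v]).
\]
By (\ref{ad}) this is again a continuous linear form. Thus $M$ is a $D$-module,
and $V$ is its dual in the sense of Appendix~\ref{modules}.

By the Jacobi identity, $(c_{ij})$ defines a $2$-cocycle with values in $V$.
Since $\Ext^2_D(M,C)=0$, Lemma~\ref{koszul} gives $b_i\in\fz_l$ with
\[
c_{ij}\equiv[x_i,b_j]-[x_j,b_i]\pmod{\fz_{l+1}} .
\]
Put $x_i^{(l+1)}=x_i-b_i$. Then
\[
[x_i^{(l+1)},x_j^{(l+1)}]=c_{ij}-[x_i,b_j]+[x_j,b_i]+[b_i,b_j]\in\fz_{l+1},
\]
which completes the induction.

On each $K_d$ the sequence $x_i^{(l)}$ is eventually constant, so it has a
limit $x_i^{(\infty)}\in\mathcal E_i$. By (\ref{generate}), the commutator
$[x_i^{(\infty)},x_j^{(\infty)}]$ agrees on $K_d$ with
$[x_i^{(l)},x_j^{(l)}]$ for large $l$, and so vanishes there. The limits
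commute, and $K$ is a PPV-extension that is purely transcendental over $K_0$.
\end{proof}

\subsection{Equations without PPV-Extensions}\label{counter}

In the constructions below we define $\p_0$ and $\Pi$, and let the other
elements of $\Lambda$ act as zero. Correspondingly $A_\delta=0$ and
$a_\delta=0$ for $\delta\ne\p_0$. We use the fact that a field of
$\p_0$-rational functions over $C$, in any set of $\p_0$-indeterminates, has
constants $C$.

\begin{proof}[End of the proof of Theorem~\ref{lift}]
Statement 2.\ implies 3., because Lemma~\ref{primitive} provides a PV-extension
containing a solution. Now assume that 1.\ fails. Embed $C$ in an injective
module $J$. Then $J/C$ is not injective, so by Baer's criterion there is a left
ideal $I$ of $D$ with
\[
0\ne\Ext^1_D(D/I,J/C)=\Ext_D^2(D/I,C)=\Ext^1_D(I,C).
\]
Choose a nonsplit extension
$0\to C\to P\stackrel{\pi}{\to}I\to0$. Let
\[
N=P\oplus Da\oplus Da'\oplus Da''\oplus\cdots,
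\]
where $a,a',a'',\ldots$ are free generators. Define a $D$-linear endomorphism
$\p_0$ of $N$ by $\p_0f=\pi(f)a$ for $f\in P$, and $\p_0a=a'$, $\p_0a'=a''$,
and so on. Let $k=C(N)$.

Choose a $C$-basis $\{1,f_\alpha\}$ of $P$, and complete the $\pi(f_\alpha)$ to
a $C$-basis of $D$ by elements $L_\beta$. Then $1$ and the elements
$\p_0^jf_\alpha$, $\p_0^j(L_\beta a)$ with $j\ge0$ form a $C$-basis of $N$. So
$k$ is a field of $\p_0$-rational functions, and its constants are $C$.

Suppose that $\p_0y=a$, with $\delta y=0$ for the other $\delta\in\Lambda$, has
a solution in a $\Delta$-extension with constants $C$. Let $L\in I$, and choose
$f\in P$ with $\pi(f)=L$. Then $Ly-f$ is a constant, so $Ly\in P$ and
$\pi(Ly)=L$. Thus $L\mapsto Ly$ is a $D$-linear section of $\pi$, a
contradiction. Hence 3.\ fails.
\end{proof}

\begin{prop}\label{brauer}
If $\dim C\le1$ fails, there is a system over a $\Delta$-field with constants
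$C$ that has no PV-extension.
\end{prop}

\begin{proof}
Let $B$ be a nonsplit central simple algebra of degree $r$ over a finite
extension $C'$ of $C$. Let $X$ be the Weil restriction to $C$ of the
Severi-Brauer variety of left ideals of $B$. Over $\bar C$ it is a product of
projective spaces, so $C$ is algebraically closed in $C(X)$.

Choose a transcendence basis $u$ of $C(X)$ over $C$. Let $C\langle u\rangle$ be
the field in which the elements of $u$ are differential indeterminates for
$\{\p_0\}\cup\Pi$. It is purely transcendental over $C(u)$. Hence
$k=C(X)\otimes_{C(u)}C\langle u\rangle$ is a field, purely transcendental over
$C(X)$ and finite over $C\langle u\rangle$. The derivations extend uniquely to
$k$. The constants of $k$ are algebraic over those of $C\langle u\rangle$, and
so equal $C$.

As $X$ has a $k$-point, the semisimple algebra $B\otimes_Ck$ has a left ideal
$W$ of dimension $r[C':C]$ over $k$. Write $W=(B\otimes_Ck)e$ with $e$
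idempotent, and put $\nabla w=((1\otimes\p_0)w)\,e$. This makes $W$ a
$\p_0$-module over $k$, and $\nabla$ commutes with left multiplication by $B$.
In a basis of $W$, the equation $\nabla w=0$ is a system over $k$. If it had a
PV-extension $K_0$, its solutions in $W\otimes_kK_0$ would form a $B$-module of
dimension $r[C':C]$ over $C$, that is, of dimension $r$ over $C'$. Then $B$
would be split.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two conditions are sufficient by Proposition~\ref{pv} and
Theorem~\ref{lift}. Conversely, suppose that PPV-extensions always exist. Then
PV-extensions always exist, so $\dim C\le1$ by Proposition~\ref{brauer}. A
fundamental matrix for
$A_\delta=\left(\begin{smallmatrix}0&a_\delta\\0&0\end{smallmatrix}\right)$ has
a column $(z,c)^T$ with $c$ a nonzero constant, and $y=z/c$ solves
$\delta y=a_\delta$. So statement 3.\ of Theorem~\ref{lift} holds, and
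$\idim C\le1$.
\end{proof}

\subsection{Rational Points of Galois Groups}\label{density}

We identify differential algebraic sets defined over $C$ with their points in a
differentially closed $\Pi$-field $\mathcal U\supset C$. We need the following
result of Minchenko and Ovchinnikov \cite[Theorem 3.1]{MO}. \emph{Every
principal homogeneous space over $C$ of every linear differential algebraic
group over $C$ has a $C$-point, provided that}
\begin{enumerate}
\item[(a)] \emph{$C$ is algebraically closed;}
\item[(b)] \emph{every system of linear equations in one unknown over $C$ that
is solvable in $\mathcal U$ is solvable in $C$;}
\item[(c)] \emph{for commuting $D_1,\ldots,D_r$ in the $C$-span of $\Pi$, every
system $D_iY=B_iY$ over $C$ with a solution in $\GL_n(\mathcal U)$ has one in
$\GL_n(C)$.}
\end{enumerate}

\begin{lem}\label{torsors}
Assume condition 1.\ of Theorem~\ref{full}. Then $C$ is an injective
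$D$-module, and (a), (b), (c) hold.
\end{lem}

\begin{proof}
A finite system $L_j(y)=b_j$ is solvable in a given field exactly when the
system $L_j(y)=b_jz$, $\p_1z=\cdots=\p_mz=0$, $z\ne0$ is. This gives (b), and
injectivity follows from Lemma~\ref{baer}. In (c), no nonzero linear form over
$C$ vanishes on all vector solutions in $\mathcal U^n$. By the linear
Nullstellensatz, none vanishes on all solutions in $C^n$. These solutions
therefore span $C^n$.
\end{proof}

We also use the following standard facts \cite{Cassidy,Kolchin}. Closed
subgroups of $\Ga^s$ are defined by homogeneous linear equations. The image of
a closed subgroup under a differential rational homomorphism is closed. The Lie
algebra of a closed subgroup $G\subset\GL_n$ is a closed additive subgroup of
$\gl_n$, with the same field of definition. One has
$\Lie(G\cap T)=\Lie G\cap\Lie T$. Finally, a closed subgroup of $G$ with the
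same Lie algebra as $G$ contains the identity component $G^\circ$.

\begin{prop}\label{dense}
Assume condition 1.\ of Theorem~\ref{full}. For every linear differential
algebraic group $G$ defined over $C$, the group $G(C)$ is Kolchin dense in $G$.
\end{prop}

\begin{proof}
The closure $H$ of $G(C)$ is a subgroup defined over $C$. We show that $H=G$ in
three steps.

First let $G\subset\Ga^s$. Both $G$ and $H$ are defined by homogeneous linear
equations over $C$. If $H\ne G$, the linear Nullstellensatz gives a point of
$G(C)$ outside $H$, which is absurd.

Next let $G$ be commutative. Its Zariski closure embeds over $C$ in some
$\Gm^r\times\Ga^s$. Consider the homomorphism
\[
\lambda:G\to\Ga^{rm+s},\qquad
\lambda(u,w)=\bigl((\p_ju_i/u_i)_{i,j},\,w\bigr).
\]
Its kernel $N$ is a Zariski-closed subgroup of the group of $\Pi$-constant
points of $\Gm^r$. The torsion points of $N$ are dense in $N$ and lie in $C$,
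so $N\subset H$. The fiber over a $C$-point of $\lambda(G)$ is a principal
homogeneous space for $N$, so it has a $C$-point by Lemma~\ref{torsors}. The
closed group $\lambda(H)$ therefore contains all $C$-points of $\lambda(G)$. By
the first step $\lambda(H)=\lambda(G)$, and so $H=G$.

Now let $G\subset\GL_n$ be arbitrary, and let $a$ be a $C$-point of $\Lie G$.
The unit group $T$ of the matrix algebra $\mathcal U[a]$ is a commutative
algebraic group defined over $C$, and $a\in\Lie T$. By the second step
$G\cap T\subset H$, so $a\in\Lie H$. By the first step such points $a$ are
dense in $\Lie G$. Hence $\Lie H=\Lie G$, and $G^\circ\subset H$. Each component
of $G$ is defined over $C$ and is a principal homogeneous space for $G^\circ$,
so it has a $C$-point. Therefore $H=G$.
\end{proof}

The last ingredient is the form of the theory that is valid over arbitrary
constants \cite[\S\S5 and 8]{GGO}. Let $K=k\langle Z\rangle$ be a
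PPV-extension, and let $R=k\{Z,1/\det Z\}$.
\begin{enumerate}
\item[(i)] The automorphism functor of $R$ over $k$ is a linear differential
algebraic group $G$ over $C$, and $\Gal_\Delta(K/k)=G(C)$. The isomorphisms
between $K$ and a second PPV-extension for the same system are the $C$-points
of a principal homogeneous space for $G$.
\item[(ii)] Closed subgroups $H$ of $G$ defined over $C$ correspond bijectively
to intermediate $\Delta$-fields. The field attached to $H$ consists of the
$a/b$, with $a,b\in R$, such that
$\rho(a)(b\otimes1)=(a\otimes1)\rho(b)$, where $\rho:R\to R\otimes_CC\{H\}$ is
the coaction. The group of $K$ over this field is $H$. The field is a
PPV-extension of $k$ exactly when $H$ is normal.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{full}]
\underline{$1\Rightarrow2$:} Existence follows from Lemma~\ref{torsors} and
Theorem~\ref{main}. Uniqueness and conclusion 2.\ of Theorem~\ref{CSthm} follow
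from (i) and the theorem of Minchenko and Ovchinnikov.

By Proposition~\ref{dense}, $H\mapsto H(C)$ is a bijection from the closed
subgroups of $G$ defined over $C$ to the closed subgroups of $G(C)$. It
preserves normality in both directions. Also by density, an element of
$R\otimes_CC\{H\}$ that vanishes on $H(C)$ is zero. So the field attached to
$H$ in (ii) is the fixed field of $H(C)$. This proves conclusion 3.\ and the
equivalences in conclusion 4.

It remains to extend an automorphism $\tau$ of a stable intermediate field $F$
to $K$. The inclusion of $F$, and its composite with $\tau$, make $K$ a
PPV-extension of $F$ for the same system in two ways. By uniqueness over $F$,
the automorphism $\tau$ extends.

\medskip\noindent
\underline{$2\Rightarrow3$:} This is part of conclusion 3.\ of
Theorem~\ref{CSthm}.

\medskip\noindent
\underline{$3\Rightarrow1$:} We keep the conventions of
Appendix~\ref{counter}. Suppose that (\ref{null}) is solvable in an extension.
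Let $M$ be the $D$-module with generators $y_1,\ldots,y_n$ and relations
$L_j(y)=0$. Then $L(y)\ne0$ in $M$. Take copies $M=M_0,M_1,\ldots$ of $M$, with
$\p_0$ mapping each identically onto the next, and put
\[
K=C(C\oplus M_0\oplus M_1\oplus\cdots),\qquad
k=C(C\oplus M_1\oplus M_2\oplus\cdots).
\]
The field $K$ is a field of $\p_0$-rational functions in a $C$-basis of $M_0$,
so it has constants $C$. It is a PPV-extension of $k$, because
$K=k\langle y_1,\ldots,y_n\rangle$ and $\p_0y_i\in k$. Since $L(y)\notin k$,
some $\sigma\in\Gal_\Delta(K/k)$ moves $L(y)$. Then $\sigma(y)-y$ lies in $C^n$
and solves (\ref{null}).

Finally, suppose that $C$ has an extension $C'$ of degree $n\ge2$, with basis
$b_1,\ldots,b_n$. Let $K=C\langle y_1,\ldots,y_n\rangle$, where the $y_i$ are
differential indeterminates for $\{\p_0\}\cup\Pi$. Put $y=\sum y_i\otimes b_i$
in the field $K\otimes_CC'$. Let $k$ be the $\Delta$-field generated over $C$
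by the coordinates of $y^2$. We have
\[
\p_0y=\frac{\p_0(y^2)}{2y^2}\,y ,
\]
and the coefficient lies in $k\otimes_CC'$. So the matrix of multiplication by
$y$ is a fundamental matrix for a system over $k$, and $K$ is a PPV-extension
of $k$. Each element of $\Gal_\Delta(K/k)$ sends $y$ to $\pm y$, so the fixed
field has index at most $2$ in $K$.

Over $\bar C$, the $n$ conjugates $z_1,\ldots,z_n$ of $y$ are differential
indeterminates, and $k\bar C=\bar C\langle z_1^2,\ldots,z_n^2\rangle$. Changing
their signs gives $2^n$ automorphisms of $K\bar C$ over $k\bar C$. Hence
$[K:k]\ge2^n>2$, contradicting 3. So $C$ is algebraically closed.
\end{proof}

\end{document}
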